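\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\che}{\check f}
\newcommand{\eps}{\epsilon}
\newcommand{\gmax}{g_{\max}}
\newcommand{\gmin}{g_{\min}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
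\DeclareMathOperator{\dist}{dist}

\title{Band Edges of Universal Covers via a Local Min-Max Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garza-Vargas and Kulkarni expressed the top of the spectrum of a periodic Jacobi matrix on a universal covering tree as the infimum of an explicit function of positive variables. We show that the same function, continued to all signs of its variables and of its square roots, determines every edge of the spectrum. The right edges of the bands are exactly the bottoms of its wells, and the gap label is read off from the signs. In particular, every strict local minimum is a band edge. No genericity is assumed.

We also obtain a test for spectral gaps that uses only inequalities, a global formula for the gap at zero, and a min-max formula for every quantile of the density of states. Along the way we prove that Aomoto's equations have only one solution in the lower half-plane, whichever branches are allowed.
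\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\G$ is a finite connected graph with vertex set $[n]$, possibly with loops and multi-edges. As in \cite{GVK}, each undirected edge, loops included, is a pair of distinct opposite directed edges $f,\che$, and $E$ is the set of directed edges. The edge $f$ goes from $\sigma(f)$ to $\tau(f)$. We write $\sigma(u)$ for the set of edges leaving $u$, and $\deg(u)=|\sigma(u)|$. We fix real weights $a_f=a_{\che}\neq0$ and a real potential $b_u$. (Edges of weight zero can be deleted and the components treated separately.)

Let $\T$ be the universal cover of $\G$. Functions on $\G$ are lifted to $\T$ without change of notation. The \emph{periodic Jacobi matrix} $A=A_\T$ acts on $\ell^2(V(\T))$ by
\[
(A\psi)(v)=b_v\psi(v)+\sum_{f\in\sigma(v)}a_f\psi(\tau(f)).
\]
Let $\mu_u$ be its spectral measure at a lift $\tilde u$ of $u$, and let $w_u(z)=\int(z-\lambda)^{-1}d\mu_u(\lambda)$. The \emph{density of states} is $\mu=\frac1n\sum_u\mu_u$, and its support is $\Spec(A)$.

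\paragraph{Bands and Edges.} By Sunada's theorem \cite{Sun,ABS}, the \emph{gap label} $n\mu((t,\infty))$ is an integer for real $t\notin\Spec(A)$. So the spectrum is a union of at most $n$ disjoint compact intervals, the \emph{bands}, some of which may be points. We call their right endpoints the \emph{right edges}. For the largest one, Garza-Vargas and Kulkarni \cite[Theorem 1.1]{GVK} proved that
\begin{equation}\label{eq:gvk}
\max\Spec(A)=\inf_{y_1,\dots,y_n>0}\ \max_{u\in[n]}\bigg[b_u+\frac1{2y_u}\bigg(2-\deg(u)+\sum_{f\in\sigma(u)}\sqrt{1+4a_f^2y_{\sigma(f)}y_{\tau(f)}}\bigg)\bigg].
\end{equation}
Applied to $A$ and $-A$, this gives the convex hull of the spectrum. Our aim is to recover the spectrum itself from the same expression.

\paragraph{Freeing the Signs.} We let the $y_u$ and the square roots take either sign. Thus we consider pairs $\xi=(y,s)\in\R^n\times\R^E$ with
\begin{equation}\label{eq:variety}
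s_f=s_{\che},\qquad s_f^2=1+4a_f^2y_{\sigma(f)}y_{\tau(f)}\qquad\forall f\in E,
\end{equation}
and we put
\begin{equation}\label{eq:g}
g_u(\xi):=b_u+\frac1{2y_u}\bigg(2-\deg(u)+\sum_{f\in\sigma(u)}s_f\bigg),\qquad \gmax:=\max_ug_u,\qquad\gmin:=\min_ug_u.
\end{equation}
Let $j_u$ be the number of $f\in\sigma(u)$ with $s_f<0$. If $y_u=0$, the parenthesis in \eqref{eq:g} equals $2-2j_u$. If in addition $j_u=1$, and $f$ is the edge with $s_f=-1$, then the singularity is removable, because nearby
\[
g_u=b_u+\frac{2a_f^2y_{\tau(f)}}{s_f-1}+\sum_{h\in\sigma(u)\setminus\{f\}}\frac{2a_h^2y_{\tau(h)}}{s_h+1}.
\]
We define $\Y$ to be the set of real solutions of \eqref{eq:variety} such that $j_u=1$ whenever $y_u=0$. It is open in the set of all real solutions, and $g=(g_u)_u:\Y\to\R^n$ is continuous and semialgebraic. The \emph{index} of $\xi\in\Y$ is
\begin{equation}\label{eq:ind}
\ind(\xi):=\frac12\sum_{u\in[n]}\big(1+(j_u-1)\sgn y_u\big).
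\end{equation}
When no $s_f$ is negative, it is the number of negative $y_u$.

\subsection{Results}

\paragraph{All Band Edges.} The function $\gmax$ is in general unbounded below on $\Y$, so the infimum in \eqref{eq:gvk} has to be localized. The next definition does this without any reference to the operator.

\begin{definition}[Well]
A well at level $t\in\R$ is a connected component of $\Sigma_t:=\{\xi\in\Y:\gmax(\xi)\le t\}$ on which $y_1+\dots+y_n$ attains a minimum.
\end{definition}

For instance, every compact component of $\Sigma_t$ is a well. Our main result is the following.

\begin{theorem}[Formula for all band edges]\label{thm:main}
Let $t\in\R$.
\begin{enumerate}[i)]
\item There is at most one well at level $t$. There is one if and only if either $t\notin\Spec(A)$, or $t$ is a right edge and all $w_u(x)$ stay bounded as $x\downarrow t$.
\item If $C$ is the well at level $t$, then the index equals $n\mu((t,\infty))$ everywhere on $C$, and
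\begin{equation}\label{eq:main}
\sup\big(\Spec(A)\cap(-\infty,t]\big)=\inf_{(y,s)\in C}\ \max_{u\in[n]}\bigg[b_u+\frac1{2y_u}\bigg(2-\deg(u)+\sum_{f\in\sigma(u)}s_f\bigg)\bigg].
\end{equation}
\end{enumerate}
Consequently, the right edges of $\Spec(A)$ are exactly the finite numbers $\inf_C\gmax$, where $C$ is a well.
\end{theorem}

Left edges are obtained by applying the theorem to $-A$. A strict local minimizer of $\gmax$ is an isolated point of its own sublevel set, hence a well. This gives the next statement.

\begin{corollary}[No spurious minima]\label{cor:local}
The value of $\gmax$ at any strict local minimizer $\xi\in\Y$ is a right edge of $\Spec(A)$, and the gap to its right has label $\ind(\xi)$. Different strict local minimizers give different edges, so there are at most $n$ of them.
\end{corollary}

\begin{remark}[The top edge]
The set $\Y_+$ on which all $y_u$ and $s_f$ are positive is open and closed in $\Y$, and on it $g_u\ge b_u+1/y_u$. Hence every component of $\Y_+\cap\Sigma_t$ is a well. For large $t$ this set is nonempty, so it is the unique well at level $t$, and \eqref{eq:main} becomes \eqref{eq:gvk}. Our proof does not use \eqref{eq:gvk}.
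\end{remark}

\begin{remark}[Localization is needed]
One might hope to replace $C$ in \eqref{eq:main} by the set of all points with the correct index. This is false already for $n=2$. The word ``strict'' cannot be removed from Corollary \ref{cor:local} either. See Appendix \ref{app}.
\end{remark}

\paragraph{Certifying Gaps.} In \eqref{eq:gvk}, any test point proves that a half-line is free of spectrum. For a bounded interval two test points suffice, and one need not know that they lie in a well. Say that $\xi=(y,s)$ and $\xi'=(y',s')$ have the \emph{same type} if $y_uy_u'>0$ and $(s_f-1)(s_f'-1)>0$ for all $u$ and $f$.

\begin{theorem}[Two-point test]\label{thm:pair}
Let $\xi,\xi'\in\Y$ have the same type, with $y_u<y_u'$ for all $u$. If
\[
\gmax(\xi')<t<\gmin(\xi),
\]
then $t\notin\Spec(A)$ and $n\mu((t,\infty))=\ind(\xi)$. Conversely, such a pair exists for all but finitely many $t\in\R\setminus\Spec(A)$.
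\end{theorem}

\begin{remark}[Connected spectrum]
It follows that $\Spec(A)$ is connected if and only if $\gmin(\xi)\le\gmax(\xi')$ for every ordered pair of the same type with $0<\ind(\xi)<n$. This is an analytic answer, though not a combinatorial one, to the question in \cite[\S7]{GVK} of when the spectrum is connected.
\end{remark}

When $b=0$, symmetry supplies the second test point and the formula becomes global.

\begin{theorem}[The gap at zero]\label{thm:zero}
Let $b=0$. For a perfect matching $M$ of $\G$, put $\chi^M_f=1$ if $f$ belongs to $M$ and $\chi_f^M=-1$ otherwise. Then
\[
\dist(0,\Spec(A))=\max\bigg\{0,\ \sup_M\ \sup_{y_1,\dots,y_n>0}\ \min_{u\in[n]}\frac1{2y_u}\sum_{f\in\sigma(u)}\chi_f^M\Big(\sqrt{1+4a_f^2y_{\sigma(f)}y_{\tau(f)}}-1\Big)\bigg\}.
\]
\end{theorem}

\paragraph{Inside the Bands.} The system $g_u(\xi)=z$, $u\in[n]$, is Aomoto's system \cite{Aom} with unspecified branches. It can have exponentially many complex solutions \cite{Wat}. The obvious necessary condition turns out to single out the right one.

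\begin{theorem}[Uniqueness in Aomoto's equations]\label{thm:unique}
Let $\im z>0$. Exactly one complex solution $\xi$ of \eqref{eq:variety} satisfies $\im y_u<0$ and $g_u(\xi)=z$ for all $u$. It has $y_u=w_u(z)$.
\end{theorem}

This lets us reach closed gaps, and in fact all quantiles, at the price of side conditions. Where no $y_u$ or $s_f$ vanishes, $g$ is locally an analytic function of $y$, with Jacobian
\begin{equation}\label{eq:J}
J_{uv}=\sum_{f:\,u\to v}\frac{a_f^2}{s_f}-\frac{1_{\{u=v\}}}{2y_u^2}\bigg(2-\deg(u)+\sum_{f\in\sigma(u)}\frac1{s_f}\bigg).
\end{equation}

\begin{definition}[Stable and bulk points]
A point $\xi\in\Y$ with all $y_u\ne0$ is \emph{stable} if it has a tangent vector $(\dot y,\dot s)$, meaning a real solution of the linearization of \eqref{eq:variety}, along which $\dot y_u>0$ and $\dot g_u<0$ for all $u$.

A complex solution $\xi$ of \eqref{eq:variety} is a \emph{bulk point} if all $\im y_u<0$, all $g_u(\xi)$ are real, all $s_f\neq0$, and $\det J\ne0$. Its index is defined, using principal arguments, by
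\[
\ind(\xi):=\frac1{2\pi}\sum_{f\in E}\arg(1+s_f)-\frac1\pi\sum_{u\in[n]}\arg y_u .
\]
\end{definition}

\begin{theorem}[Formula for all quantiles]\label{thm:quantile}
For every real $\theta\in[0,n)$,
\[
\inf\{t:n\mu((t,\infty))\le\theta\}=\inf\Big\{\max_{u\in[n]}g_u(\xi):\ \xi\text{ is a stable or bulk point},\ \ind(\xi)\le\theta\Big\}.
\]
Moreover, for $k\in\{1,\dots,n-1\}$ let $R_k=\inf\gmax$ and $L_k=\sup\gmin$, both taken over the stable points of index $k$. There is a gap with label $k$ if and only if $R_k<L_k$, and this gap is then $(R_k,L_k)$.
\end{theorem}

\subsection{Structure of the Paper}

Section \ref{sec:related} discusses earlier work, and Section \ref{sec:prelim} recalls known facts about Green functions. The main obstacle is visible in \eqref{eq:J}: negative square roots give $J$ off-diagonal entries of both signs, so the Perron--Frobenius theorem does not apply. Section \ref{sec:pos} proves a substitute and deduces Theorem \ref{thm:unique}. Section \ref{sec:pairs} introduces a relation between pairs of points that survives the passage of $y_u$ through zero, and proves Theorems \ref{thm:pair} and \ref{thm:zero}. Theorem \ref{thm:main} is proved in Section \ref{sec:wells} and Theorem \ref{thm:quantile} in Section \ref{sec:quant}. Section \ref{sec:future} lists open questions.

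\subsection{Definitions and Conventions}

Inequalities between vectors, strict or not, hold in every coordinate. Scalars are identified with constant vectors. We set $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. For $z\in\C^n$ we write $H_z:=z-A$, where $z$ acts on $\ell^2(V(\T))$ as a periodic potential. In proofs we use $\zeta_f:=(s_f-1)/2$, so that \eqref{eq:variety} and \eqref{eq:g} read
\begin{equation}\label{eq:zeta}
\zeta_f(1+\zeta_f)=a_f^2y_{\sigma(f)}y_{\tau(f)},\qquad (g_u-b_u)y_u=1+\sum_{f\in\sigma(u)}\zeta_f .
\end{equation}

Two elementary facts will be used often. First, if $y_u=0$ then $s_f=\pm1$ on $\sigma(u)$, so $y_u$ can be varied freely. Hence the points with no vanishing $y_u$ are dense in $\Y$. Second, the index is locally constant on $\Y$. Indeed, $j_u=1$ near a point with $y_u=0$, and if $s_f=0$ then $y$ has opposite signs at the two ends of $f$.

\section{Motivation and Related Work}\label{sec:related}

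\subsection{Variational Formulas for Spectral Edges}

The new eigenvalues of large random lifts of $\G$ approach $\Spec(A)$ in Hausdorff distance \cite{BC}. So the inner edges constrain random lifts just as the outer ones do.

Formula \eqref{eq:gvk} was derived from Lehner's norm formula \cite{Leh}. Later work on formulas of this kind includes the extreme singular values of semicircular operators \cite{PvH}, semidefinite reformulations \cite{Kun}, and the two outer edges of block Wishart matrices \cite{MS}. Lower bounds on $\max\Spec(A)$ appear in \cite{BS}. These results concern extreme eigenvalues or singular values. We know of no earlier variational formula for the inner edges of a general universal cover. In one variable, the idea of finding gaps as the images of intervals on which the inverse Cauchy transform is monotone is classical \cite{SC}, and Theorem \ref{thm:pair} is a multivariate relative of it.

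\subsection{Green Functions on Universal Covers}

The closest earlier description of the whole spectrum is due to Angel, Friedman and Hoory \cite{AFH}. They show that $t\notin\Spec(A)$ if and only if a recursion indexed by directed edges has a solution, possibly with zero and infinite entries, whose associated non-backtracking matrix has Perron eigenvalue below one. That criterion asks for an exact solution together with a spectral condition on it. Theorems \ref{thm:main} and \ref{thm:pair} ask for neither. The last step of Lemma \ref{lem:stable} below is the case of finite ratios in their theorem, which we reprove in a few lines.

Uniqueness in the half-plane for the recursion on directed edges is well known; see \cite{KLW}. The point of Theorem \ref{thm:unique} is that signs are prescribed only at the vertices. Our index comes from the Floquet formula of Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{BBGSS}. Recently, Watanabe \cite{Wat} studied the curve cut out by \eqref{eq:zeta} with $g$ constant. Among other things he counted its sheets and analyzed its real points with definite local covariances, which correspond to the outer edges. Inner edges require the indefinite points.

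\section{Preliminaries on Green Functions}\label{sec:prelim}

The facts in this section are known. We include short proofs in our normalization.

\subsection{The Recursion on Directed Edges}

Let $\xi$ be a real or complex solution of \eqref{eq:variety} with no vanishing $y_u$, and put $c_f:=\zeta_f/y_{\sigma(f)}\neq0$. By \eqref{eq:zeta},
\begin{equation}\label{eq:c}
\frac1{y_u}=g_u-b_u-\sum_{f\in\sigma(u)}c_f,\qquad\frac{a_f^2}{c_f}=\frac1{y_{\tau(f)}}+c_{\che}.
\end{equation}
Write $f\to h$ if $\sigma(h)=\tau(f)$ and $h\ne\che$. Then, with $z=g(\xi)$,
\begin{equation}\label{eq:rec}
c_f=\frac{a_f^2}{z_{\tau(f)}-b_{\tau(f)}-\sum_{h:\,f\to h}c_h}\qquad\forall f\in E.
\end{equation}
When $H_z$ is invertible we define $\xi(z)$ by
\[
y_u(z):=\langle\delta_{\tilde u},H_z^{-1}\delta_{\tilde u}\rangle,\qquad\zeta_f(z):=a_f\langle\delta_{\sigma(\tilde f)},H_z^{-1}\delta_{\tau(\tilde f)}\rangle,
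\]
where $\tilde f$ is a lift of $f$. For scalar $z$ we have $y_u(z)=w_u(z)$.

\begin{lemma}\label{lem:green}
Let $z\in\C^n$ with $\im z>0$. Then $\xi(z)$ solves \eqref{eq:variety}, $g(\xi(z))=z$, and the associated $c$ is the only solution of \eqref{eq:rec} with $\im c\le0$. If $x\in\R^n$ and $H_x$ is invertible, then $\xi(x)\in\Y$ and $g(\xi(x))=x$.
\end{lemma}

\begin{proof}
Restrict $H_z$ to the half-tree beyond $\tilde f$, and let $m_f$ be the diagonal entry of the inverse at $\tau(\tilde f)$. Then $\im m_f<0$. By the Schur complement formula, the block of $H_z^{-1}$ at the two ends of $\tilde f$ is the inverse of
$\left(\begin{smallmatrix}1/m_{\che}&-a_f\\-a_f&1/m_f\end{smallmatrix}\right)$.
This gives the first equation in \eqref{eq:zeta}, together with
\begin{equation}\label{eq:m}
c_f=a_f^2m_f,\qquad 1+\zeta_f=y_{\sigma(f)}/m_{\che}.
\end{equation}
The second equation in \eqref{eq:zeta}, with $g=z$, is a diagonal entry of $H_zH_z^{-1}=I$.

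Now let $c$ be any solution of \eqref{eq:rec} with $\im c\le0$. On the same half-tree define $\psi(\tau(\tilde f))=c_f/a_f^2$, and $\psi(\tau(h))=c_h\psi(\sigma(h))/a_h$ along outward edges $h$. By \eqref{eq:rec}, the restriction of $H_z$ maps $\psi$ to $\delta_{\tau(\tilde f)}$, and
\[
|\im c_h|\,|\psi(\sigma(h))|^2=\Big(\im z_{\tau(h)}+\sum_{h\to h'}|\im c_{h'}|\Big)|\psi(\tau(h))|^2 .
\]
Summing level by level shows that $\psi\in\ell^2$. Hence $c_f=a_f^2m_f$.

For real $x$, the equations \eqref{eq:zeta} with $x$ in place of $g$ follow by continuity, and they force $j_u=1$ when $y_u=0$. So $\xi(x)\in\Y$, and $g_u(\xi(x))=x_u$ if $y_u(x)\ne0$. The remaining case follows by continuity, since $y_u(x+r)$ is strictly decreasing in the scalar $r$.
\end{proof}

\subsection{Counting States}

The functional $\tr B:=\sum_u\langle\delta_{\tilde u},B\delta_{\tilde u}\rangle$ is a trace on the von Neumann algebra of operators commuting with the deck transformations. For $x\in\R^n$ put
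\[
N(x):=\tr1_{(-\infty,0)}(H_x).
\]
For scalar $t$ this is $n\mu((t,\infty))$. If $x\le x'$, the projections $1_{(-\infty,0)}(H_{x'})$ and $1_{[0,\infty)}(H_x)$ have trivial intersection, so their traces add up to at most $n$. Thus
\begin{equation}\label{eq:mono}
x\le x'\quad\Longrightarrow\quad N(x')\le N(x).
\end{equation}

\begin{lemma}[Floquet formula \cite{BBGSS}]\label{lem:floquet}
For scalar $z$ with $\im z>0$, and with principal logarithms,
\begin{equation}\label{eq:floquet}
n\int\log(z-\lambda)\,d\mu(\lambda)=\frac12\sum_{f\in E}\log(1+\zeta_f(z))-\sum_u\log y_u(z).
\end{equation}
Consequently, if $x\in\R^n$ and $H_x$ is invertible, then $N(x)=\ind(\xi(x))$.
\end{lemma}

\begin{proof}
By \eqref{eq:m}, $1+\zeta_f\notin(-\infty,0]$, so both sides are holomorphic. Their difference tends to $0$ as $z\to i\infty$. Differentiating \eqref{eq:zeta} in $z$ and summing gives
\[
\sum_uy_u+\sum_u\frac{\dot y_u}{y_u}+\sum_f\zeta_f\frac{\dot y_{\sigma(f)}}{y_{\sigma(f)}}=\sum_f\dot\zeta_f,\qquad
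\sum_f\zeta_f\frac{\dot y_{\sigma(f)}}{y_{\sigma(f)}}=\sum_f\dot\zeta_f-\frac12\sum_f\frac{\dot\zeta_f}{1+\zeta_f}.
\]
So both sides of \eqref{eq:floquet} have derivative $\sum_uy_u$, and \eqref{eq:floquet} follows.

For the second claim, both quantities are unchanged by a small scalar shift of $x$, so we may assume that no $y_u(x)$ vanishes. Apply \eqref{eq:floquet} to $A-x$, take imaginary parts and let $z\to0$. By \eqref{eq:m}, $\arg(1+\zeta_f)=\arg y_{\sigma(f)}-\arg m_{\che}$ tends to $0$ if $s_f>-1$, and to $\pi\sgn y_{\sigma(f)}$ if $s_f<-1$. Hence
\begin{equation}\label{eq:ind2}
N(x)=\#\{u:y_u<0\}+\frac12\sum_{f:\,s_f<-1}\sgn y_{\sigma(f)}.
\end{equation}
If $-1<s_f<0$, then $y$ has opposite signs at the ends of $f$. So the right side of \eqref{eq:ind2} equals \eqref{eq:ind} at every point with no vanishing $y_u$.
\end{proof}

The right side of \eqref{eq:ind2} also shows that points of the same type have the same index.

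\section{A Positivity Principle}\label{sec:pos}

The following lemma turns positivity at the vertices into positivity on the edges.

\begin{lemma}\label{lem:pos}
Let $W_u,\nu_u,\kappa_f$ be positive numbers with $\nu_{\sigma(f)}\kappa_f=\nu_{\tau(f)}\kappa_{\che}$ for all $f$. Suppose that real numbers $\gamma_f$ satisfy
\[
\gamma_f=\kappa_f(W_{\tau(f)}-\gamma_{\che})\quad\forall f\in E,\qquad\sum_{f\in\sigma(u)}\gamma_f<W_u\quad\forall u\in[n].
\]
Then $\gamma_f>0$ for all $f$.
\end{lemma}

\begin{proof}
Put $p_f=\gamma_f/W_{\sigma(f)}$. Then $p_f<0$ if and only if $p_{\che}>1$. Moreover, with $u=\sigma(f)$, the quantity
\[
\nu_uW_u^2\,p_f(1-p_f)=\nu_u\kappa_f\cdot\frac{\gamma_f\gamma_{\che}}{\kappa_f\kappa_{\che}}
\]
is unchanged when $f$ is reversed. Let $\phi(p)=p\sqrt{1-1/p}$ for $p\notin[0,1]$, and $\phi(p)=0$ for $p\in[0,1]$. By these two observations, $F_f:=\sqrt{\nu_u}\,W_u\,\phi(p_f)$ satisfies $F_{\che}=-F_f$. In particular $\sum_fF_f=0$.

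Fix $u$. Among the $p_f$ with $f\in\sigma(u)$, let $-Q$ be the sum of the negative ones and $P$ the sum of those exceeding $1$. By hypothesis $P<Q+1$. If $Q=0$, then $P=0$ and $\sum_{f\in\sigma(u)}F_f=0$. If $Q>0$, then
\[
\sum_{p_f>1}\phi(p_f)\le\phi(P)<\phi(Q+1)=Q\sqrt{1+1/Q}\le\sum_{p_f<0}|p_f|\sqrt{1+1/|p_f|}=-\sum_{p_f<0}\phi(p_f),
\]
so $\sum_{f\in\sigma(u)}F_f<0$. Since the total is zero, $Q=0$ at every vertex. Thus all $p_f$ lie in $[0,1)$, and $\gamma_f=\kappa_fW_{\tau(f)}(1-p_{\che})>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Existence is part of Lemma \ref{lem:green}. Given a solution, take imaginary parts in \eqref{eq:c}. The hypotheses of Lemma \ref{lem:pos} hold with
\[
W_u=\im(1/y_u),\qquad\gamma_f=-\im c_f,\qquad\kappa_f=|c_f|^2/a_f^2,\qquad\nu_u=|y_u|^2,
\]
since $\nu_{\sigma(f)}\kappa_f=|\zeta_f|^2/a_f^2$. So $\im c<0$. By Lemma \ref{lem:green} this determines $c$, and hence $\xi=\xi(z)$.
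\end{proof}

Absorbing a real vector into $b$, we may also use Theorem \ref{thm:unique} for $z=x+i\eta$ with $x\in\R^n$ and $\eta>0$.

\begin{lemma}[Stable points]\label{lem:stable}
Let $\xi\in\Y$ have no vanishing $y_u$, and let $x=g(\xi)$. Then $\xi$ is stable if and only if $H_x$ is invertible and $\xi=\xi(x)$. Any tangent vector with $\dot y>0$ and $\dot g<0$ satisfies
\begin{equation}\label{eq:lower}
\dot y_u\ge\min_v|\dot g_v|\cdot\Big(y_u^2+\sum_{f\in\sigma(u)}\zeta_f^2/a_f^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $\xi=\xi(x)$, the derivative of $r\mapsto\xi(x-r)$ at $0$ has $\dot y>0$ and $\dot g=-1$.

Conversely, differentiate \eqref{eq:c} along a tangent vector with $\dot y>0$ and $\dot g<0$. Put $W_u=\dot y_u/y_u^2$, $\gamma_f=\dot c_f$, $\kappa_f=c_f^2/a_f^2$ and $\nu_u=y_u^2$. Then
\[
W_u=|\dot g_u|+\sum_{f\in\sigma(u)}\gamma_f,\qquad\gamma_f=\kappa_f(W_{\tau(f)}-\gamma_{\che})=\kappa_f\Big(|\dot g_{\tau(f)}|+\sum_{f\to h}\gamma_h\Big).
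\]
Lemma \ref{lem:pos} gives $\gamma>0$, and \eqref{eq:lower} follows.

The nonnegative matrix $K_{fh}=\kappa_f1_{\{f\to h\}}$ satisfies $K\gamma<\gamma$, so its spectral radius is less than $1$. It is the derivative in $c$ of the right side of \eqref{eq:rec}. By the implicit function theorem, $c$ extends to a holomorphic solution $c(\omega)$ of \eqref{eq:rec} with $z=x+\omega$, for $\omega\in\C$ near $0$. This solution is real for real $\omega$, and $c'(0)=-(I-K)^{-1}\kappa<0$. So $\im c(\omega)<0$ for small $\omega$ in the upper half-plane, and there $c(\omega)$ comes from $\xi(x+\omega)$ by Lemma \ref{lem:green}.

By \eqref{eq:c}, the functions $y_u(x+\omega)$ therefore extend holomorphically to a neighborhood of $0$, are real on the real axis, and equal $y_u$ at $0$. They are the Cauchy transforms of the spectral measures of $A-x$. Stieltjes inversion shows that $H_x$ is invertible, and then $\xi=\xi(x)$.
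\end{proof}

\section{Gaps from Pairs of Points}\label{sec:pairs}

\subsection{A Relation on $\Y$}

Let $\xi,\xi'\in\Y$ with $y<y'$. For $f$ going from $u$ to $v$, define
\[
d_u=y_u'-y_u,\qquad\eps_u=g_u(\xi)-g_u(\xi'),\qquad p_f=\frac{\zeta_f'y_u-\zeta_fy_u'}{d_u},\qquad D_f=a_f^2d_ud_v-(\zeta_f'-\zeta_f)^2 .
\]
Note that $D_f=D_{\che}$. These quantities satisfy
\begin{align}
d_u\Big(1-\sum_{h\in\sigma(u)}p_h\Big)&=y_uy_u'\,\eps_u,\label{eq:i1}\\
d_u^2\,p_f(1-p_f)&=y_uy_u'\,D_f,\label{eq:i2}\\
a_f^2d_ud_v\,(1-p_f-p_{\che})&=(1+\zeta_f+\zeta_f')\,D_f.\label{eq:i3}
\end{align}
The first identity is immediate from \eqref{eq:zeta}. In the second, both sides equal
\[
y_uy_u'\big[\zeta_f+\zeta_f'+2\zeta_f\zeta_f'-a_f^2(y_uy_v'+y_u'y_v)\big].
\]
For the third, let bars denote averages over the two points and put $\Delta=\zeta_f'-\zeta_f$. Then $p_f=\bar y_u\Delta/d_u-\bar\zeta_f$ and $a_f^2(\bar y_ud_v+\bar y_vd_u)=(1+2\bar\zeta_f)\Delta$, which give \eqref{eq:i3}.

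Finally, suppose that $p_f\ne0$ and that $p_h\neq1$ for the other $h\in\sigma(u)$. Then
\begin{equation}\label{eq:i4}
\frac{D_f}{p_f}=d_u\eps_u+\sum_{h\in\sigma(u)\setminus\{f\}}\frac{D_h}{1-p_h}.
\end{equation}
This follows from \eqref{eq:i1} and \eqref{eq:i2} when $y_uy_u'\ne0$, and by density in general.

\begin{definition}
We write $\xi\prec\xi'$ if $d>0$, $\eps>0$, $D>0$, and for each $u$ at most one $f\in\sigma(u)$ has $p_f\ge\frac12$.
\end{definition}

This is an open condition. The next lemma shows that it is also closed as long as $d$ and $\eps$ remain positive.

\begin{lemma}\label{lem:closed}
Suppose that $d>0$, $\eps>0$, $D\ge0$, and that for each $u$ at most one $f\in\sigma(u)$ has $p_f>\frac12$. Then $\xi\prec\xi'$.
\end{lemma}

\begin{proof}
Fix $u$. If $y_uy_u'>0$, then by \eqref{eq:i2} and \eqref{eq:i1} the $p_f$ at $u$ are nonnegative with sum less than $1$. If $y_uy_u'\le0$, then by \eqref{eq:i2} none of them equals $\frac12$. In both cases at most one is $\ge\frac12$.

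Suppose that $D_f=0$. By \eqref{eq:i3}, $p_f+p_{\che}=1$, so after reversing $f$ if necessary, $p_f\ge\frac12$. The other $p_h$ at $\sigma(f)$ are less than $\frac12$. Then \eqref{eq:i4} gives $D_f>0$, a contradiction.
\end{proof}

When no $y_u$ or $y_u'$ vanishes, put $W_u=1/y_u-1/y_u'=d_u/(y_uy_u')$ and $\gamma_f=c_f'-c_f$. From the definitions and \eqref{eq:c},
\begin{equation}\label{eq:secant}
\gamma_f=p_fW_{\sigma(f)},\qquad W_u=\eps_u+\sum_{f\in\sigma(u)}\gamma_f,\qquad\gamma_f=\frac{c_fc_f'}{a_f^2}\big(W_{\tau(f)}-\gamma_{\che}\big).
\end{equation}

\begin{lemma}\label{lem:type}
If $\xi,\xi'$ have the same type, $d>0$ and $\eps>0$, then $c<c'$ and $\xi\prec\xi'$.
\end{lemma}

\begin{proof}
By \eqref{eq:secant}, Lemma \ref{lem:pos} applies with $\kappa_f=c_fc_f'/a_f^2$ and $\nu_u=y_uy_u'$. So $\gamma>0$. Hence the $p_f$ at each vertex are positive with sum less than $1$, and $D>0$ by \eqref{eq:i2}.
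\end{proof}

\subsection{An Inequality on the Tree}

\begin{proposition}\label{prop:ineq}
Let $\xi\prec\xi'$, $H=H_{g(\xi)}$ and $H'=H_{g(\xi')}$. For every $o\in V(\T)$ and every real finitely supported $\psi$,
\begin{equation}\label{eq:ineq}
\sum_{v\in V(\T)}\frac{(H\psi)(v)\,(H'\psi)(v)}{\eps_v}\ \ge\ \frac{\psi(o)^2}{d_o}.
\end{equation}
Moreover, $H_x$ is invertible for every $x\in\R^n$ with $g(\xi')<x<g(\xi)$.
\end{proposition}

\begin{proof}
We start with a scalar inequality. Let $r_i$ be finitely many nonzero reals. Assume that either all are positive, or exactly one is negative and $\sum r_i<0$. If the reals $\alpha_i,\alpha_i'$ satisfy $\alpha_i-\alpha_i'=\lambda r_i$ for a common $\lambda$, then
\begin{equation}\label{eq:cs}
\sum_i\frac{\alpha_i\alpha_i'}{r_i}\ge\frac{(\sum\alpha_i)(\sum\alpha_i')}{\sum r_i}.
\end{equation}
The terms containing $\lambda$ cancel, so we may take $\lambda=0$. In the first case \eqref{eq:cs} is the Cauchy--Schwarz inequality. In the second, with $r_0<0$, it is Cauchy--Schwarz applied to $\alpha_0=\sum\alpha_i-\sum_{i\ne0}\alpha_i$ and $|r_0|=|\sum r_i|+\sum_{i\ne0}r_i$.

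Since $\prec$ is open, it suffices by density to prove \eqref{eq:ineq} when no $y_u$ or $y_u'$ vanishes. Orient $\T$ away from $o$. For an oriented edge $f$ set
\[
\alpha_f=a_f\psi(\tau(f))-c_f\psi(\sigma(f)),\qquad\alpha_f'=a_f\psi(\tau(f))-c_f'\psi(\sigma(f)).
\]
At a vertex $v$ we apply \eqref{eq:cs}, with $\lambda=\psi(v)$, to the triple $((H\psi)(v),(H'\psi)(v),\eps_v)$ and to the triples $(\alpha_f,\alpha_f',\gamma_f)$ for the oriented edges $f$ leaving $v$.

We check the sign condition using \eqref{eq:i2} and \eqref{eq:secant}. If $y_vy_v'>0$, then $W_v>0$ and all $p_f$ at $v$ lie in $(0,1)$, so all $\gamma_f>0$. If $y_vy_v'<0$, then $W_v<0$ and no $p_f$ at $v$ lies in $[0,1]$. So at most one $\gamma_f$ at $v$ is negative and the others are positive. If the negative one occurs in our list, then the sum of the list is at most $W_v<0$.

Suppose that $v\ne o$, and let $e$ be the oriented edge entering $v$. By \eqref{eq:rec} and \eqref{eq:secant}, the sums of the three components of our triples are
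\[
\frac{a_e}{c_e}\alpha_e,\qquad\frac{a_e}{c_e'}\alpha_e',\qquad\frac{a_e^2}{c_ec_e'}\gamma_e .
\]
For $v=o$ they are $\psi(o)/y_o$, $\psi(o)/y_o'$ and $W_o$. With $q_f=\alpha_f\alpha_f'/\gamma_f$ we obtain
\[
\frac{(H\psi)(v)(H'\psi)(v)}{\eps_v}+\sum_{f\text{ leaving }v}q_f\ \ge\ \begin{cases}q_e,&v\ne o,\\ \psi(o)^2/d_o,&v=o.\end{cases}
\]
Only finitely many terms are nonzero. Summing over $v$ cancels every $q_f$ and gives \eqref{eq:ineq}.

Finally, let $\bar x=(g(\xi)+g(\xi'))/2$. Pointwise, $(H\psi)(H'\psi)=(H_{\bar x}\psi)^2-\eps^2\psi^2/4$. So \eqref{eq:ineq} implies $\|\eps^{-1/2}H_{\bar x}\psi\|\ge\frac12\|\eps^{1/2}\psi\|$. For $x$ as in the statement there is $\vartheta<1$ with $|x-\bar x|\le\vartheta\eps/2$. Hence $\|\eps^{-1/2}H_x\psi\|\ge\frac{1-\vartheta}2\|\eps^{1/2}\psi\|$. The real self-adjoint operator $H_x$ is thus bounded below, and so invertible.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:pair} and \ref{thm:zero}}

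\begin{proof}[Proof of Theorem \ref{thm:pair}]
Lemma \ref{lem:type} and Proposition \ref{prop:ineq} give $t\notin\Spec(A)$. To find the label, write $\mathbb D[\alpha,\beta]$ for the closed disc with real diameter $[\alpha,\beta]$. Take a scalar $z$ with $\im z>0$, so close to $t$ that $z\in\mathbb D[g_u(\xi'),g_u(\xi)]$ for all $u$.

Evaluate the right side of \eqref{eq:rec} at a point of $\prod_h\mathbb D[c_h,c_h']$. The denominator then lies in $\mathbb D[a_f^2/c_f',a_f^2/c_f]$. This disc avoids $0$, and $\omega\mapsto a_f^2/\omega$ maps it onto $\mathbb D[c_f,c_f']$. So the right side of \eqref{eq:rec} maps the product of the closed lower halves of the discs $\mathbb D[c_f,c_f']$ into itself. By Brouwer's theorem it has a fixed point there, and by Lemma \ref{lem:green} this fixed point comes from $\xi(z)$. By \eqref{eq:c} we also have $1/y_u(z)\in\mathbb D[1/y_u',1/y_u]$. Letting $z\to t$ shows that $\xi(t)$ has the same type as $\xi$. By Lemma \ref{lem:floquet}, $N(t)=\ind(\xi)$.

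For the converse, each $w_u$ is strictly decreasing on each of the finitely many components of $\R\setminus\Spec(A)$. So for all but finitely many $t$ in this set no $w_u(t)$ vanishes. For such $t$ take $\xi=\xi(t+r)$ and $\xi'=\xi(t-r)$ with $r>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Fix $M$ and $y>0$, and let $h_u$ be the expression inside the minimum. Choose $s_f<0$ exactly on $M$. The points $\xi=(-y,s)$ and $\xi'=(y,s)$ have $g(\xi)=h$ and $g(\xi')=-h$. They also have $D_f=4a_f^2y_{\sigma(f)}y_{\tau(f)}>0$ and $p_f=-\zeta_f$, which is negative off $M$. So if $h>0$, then $\xi\prec\xi'$, and Proposition \ref{prop:ineq} gives $\dist(0,\Spec(A))\ge\min_uh_u$.

Conversely, suppose that $\rho:=\dist(0,\Spec(A))>0$. Since $\T$ is bipartite and $b=0$, each $w_u$ is odd, so $y(0)=0$. As $\xi(0)\in\Y$, the edges with $s_f(0)=-1$ form a perfect matching $M$. For $0<r<\rho$ we have $y(-r)>0$, so no $s_f$ changes sign on $(-\rho,0]$. For this $M$ and $y=y(-r)$ we get $h=-g(\xi(-r))=r$. Let $r\uparrow\rho$.
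\end{proof}

\section{Formula for the Band Edges}\label{sec:wells}

Call $t\in\R$ \emph{accessible} if some interval $(t,t+\eta)$ is free of spectrum and all $w_u(x)$ stay bounded as $x\downarrow t$. These are exactly the levels listed in Theorem \ref{thm:main} i).

For $t<x'<x<t+\eta$ the operator $H_{x'}^{-1}-H_x^{-1}$ is positive. So $y(x)$ is monotone, and its increments control those of $\zeta(x)$ by Cauchy--Schwarz. Hence the limit $\xi(t+):=\lim_{x\downarrow t}\xi(x)$ exists when $t$ is accessible. It satisfies \eqref{eq:zeta} with $t$ in place of $g$. Thus $\xi(t+)\in\Y$, and $g(\xi(t+))=t$ by continuity.

Theorem \ref{thm:main} is the conjunction of the next two propositions.

\subsection{Every Gap Gives a Well}

\begin{proposition}\label{prop:B}
Let $t$ be accessible, and let $C$ be the component of $\Sigma_t$ containing $\xi(t+)$. Then $C$ is a well, the index equals $N(t)$ on $C$, and \eqref{eq:main} holds.
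\end{proposition}

\begin{proof}
Take $x\in(t,t+\eta)$ such that no $y_u(x)$ vanishes. The set $S=C\cup\{\xi(x'):t<x'<x\}$ is connected, and $\gmax<x$ on it. Let
\[
S_0=\{\xi'\in S:\xi(x)\prec\xi'\}.
\]
This set is open in $S$. By Lemma \ref{lem:type} it contains $\xi(x')$ for $x'$ close to $x$.

We claim that $S_0$ is also closed in $S$. Suppose that points of $S_0$ converge to $\xi'\in S$. At the limit $\eps>0$, so the left side of \eqref{eq:ineq} with $\psi=\delta_o$ stays bounded along the sequence. Hence $d_o$ stays bounded away from $0$ for every $o$. The other hypotheses of Lemma \ref{lem:closed} pass to the limit, so $\xi'\in S_0$.

Therefore $S_0=S$, and $\xi(x)\prec\xi'$ for every $\xi'\in C$. In particular $y(x)<y'$. Letting $x\downarrow t$ gives $y(t+)\le y'$, so $C$ is a well. The index is locally constant, so on $C$ it equals $\ind(\xi(x))=N(x)=N(t)$.

Let $\beta$ be the left side of \eqref{eq:main}. By Proposition \ref{prop:ineq}, the interval $(\gmax(\xi'),x)$ contains no spectrum for any $\xi'\in C$. Thus $\inf_C\gmax\ge\beta$. If $\beta=t$, equality holds at $\xi(t+)$. If $\beta<t$, then the curve $\xi(x')$, $\beta<x'\le t$, lies in $C$, and $\gmax=x'$ along it. So equality holds in this case too.
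\end{proof}

\subsection{There Are No Other Wells}

\begin{proposition}\label{prop:A}
If $C$ is a well at level $t$, then $t$ is accessible and $\xi(t+)\in C$.
\end{proposition}

\begin{proof}
Let $\xi^*$ minimize $\sum_uy_u$ on $C$, and put $k=\ind(\xi^*)$. The semialgebraic set $\Sigma_t$ has finitely many components, so $\xi^*$ is a local minimizer on $\Sigma_t$. We will use a logarithmic barrier to produce stable points near $\xi^*$. Some care is needed because $\Y$ may be singular.

\medskip\noindent\emph{Step 1: The barrier.} Put $L=\sum_uy_u+|y-y^*|^2$. Let $U$ be the intersection of $\Y$ with a small closed ball centered at $\xi^*$, and let $\partial U$ be its intersection with the boundary sphere. If the ball is small enough, then $U$ is compact, the index is $k$ on $U$, $\nabla L\ge\frac12$ on $U$, and $\xi^*$ is the only minimizer of $L$ on $U\cap\Sigma_t$. By compactness there is $\eta>0$ such that
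\[
L\ge L(\xi^*)+\eta\quad\text{on }\partial U\cap\Sigma_{t+\eta}.
\]
Fix $x\in(t,t+\eta)$. For $\alpha>0$ the function
\[
\Psi=L-\alpha\sum_u\log(x-g_u)
\]
attains its minimum over $U\cap\{\gmax<x\}$ at some point $\xi$. Comparison with $\xi^*$ shows that $\xi\notin\partial U$ when $\alpha$ is small. Put $V_u=\alpha/(x-g_u(\xi))>0$, so that $d\Psi=dL+\sum_uV_u\,dg_u$ at $\xi$.

\medskip\noindent\emph{Step 2: The multipliers form a tangent vector.} Let $Z$ be the set of undirected edges with $s_f=0$ at $\xi$. On these edges $4a_f^2y_{\sigma(f)}y_{\tau(f)}=-1$, so they are not loops and $y$ does not vanish at their ends. Near $\xi$, the $\zeta_f$ with $f\notin Z$ are analytic functions of $y$. So $g$ is an analytic function of the variables $y$ and $(\zeta_f)_{f\in Z}$, regarded as independent. Let $J$ and $B$ be its two Jacobians at $\xi$. For $u\ne v$,
\[
J_{uv}=\sum_{f:\,u\to v,\ f\notin Z}a_f^2/s_f ,
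\]
by direct computation if $y_u\neq0$ and by continuity otherwise. Hence $J$ is symmetric. Also $B_{uf}=1/y_u$ if $u$ is an end of $f$, and $B_{uf}=0$ otherwise. The tangent vectors at $\xi$ correspond to the pairs $(\dot y,\dot\zeta_Z)$ with $B^{\mathsf T}\dot y=0$, and along them $\dot g=J\dot y+B\dot\zeta_Z$.

First replace $y$ by $(1-r)y$ with $r>0$ small. For $f\in Z$ we can then take $s_f=\pm\sqrt{2r-r^2}$ with arbitrary signs. This changes $\Psi$ by $\frac12\sum_{f\in Z}(B^{\mathsf T}V)_fs_f+O(r)$. Minimality forces $B^{\mathsf T}V=0$.

Next let $B^{\mathsf T}\omega=0$. Move $y_u$ along $y_ue^{r\omega_u/y_u}$ if $y_u\ne0$, and along $r\omega_u$ if $y_u=0$. This keeps $s_f=0$ on $Z$ for all small real $r$. Minimality gives $\langle\nabla L+JV,\omega\rangle=0$, where we used the symmetry of $J$. Hence $\nabla L+JV=-B\dot\zeta_Z$ for some $\dot\zeta_Z$.

Thus $(V,\dot\zeta_Z)$ is a tangent vector with $\dot y=V>0$ and $\dot g=-\nabla L\le-\frac12$.

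\medskip\noindent\emph{Step 3: Stable points.} Move the vanishing coordinates of $y$, if there are any, to small nonzero values. This does not affect $Z$ or $B$, and it changes $J$ and $g$ as little as we wish. We obtain $\xi_\alpha\in U$ with no vanishing $y_u$ and with $|g(\xi_\alpha)-g(\xi)|\le\alpha$. It has a tangent vector with $\dot y=V$ and $\dot g\le-\frac14$, so it is stable. With $x_\alpha=g(\xi_\alpha)$, Lemmas \ref{lem:stable} and \ref{lem:floquet} give
\[
\xi_\alpha=\xi(x_\alpha),\qquad N(x_\alpha)=k.
\]
The parenthesis in \eqref{eq:lower} is continuous and positive on $\Y$, hence bounded below on $U$. So $V_u\ge c_0$ for some $c_0>0$ independent of $\alpha$. Therefore $0<x-g_u(\xi)\le\alpha/c_0$, and $x_\alpha\to x$ as $\alpha\to0$.

\medskip\noindent\emph{Step 4: Conclusion.} By \eqref{eq:mono}, $N(x+r)\le k\le N(x-r)$ for every $r>0$. Since $x\in(t,t+\eta)$ was arbitrary, $N=k$ on this interval, which therefore contains no spectrum. By continuity of the inverse, $\xi(x)=\lim_{\alpha\to0}\xi(x_\alpha)\in U$ for all $x\in(t,t+\eta)$. So $t$ is accessible. As the ball was arbitrarily small, $\xi(t+)=\xi^*$.
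\end{proof}

\section{Formula for the Quantiles}\label{sec:quant}

\begin{lemma}\label{lem:bulk}
Every stable or bulk point satisfies $\ind(\xi)=N(g(\xi))$. For almost every $t\in\R$ there is a stable or bulk point with $g(\xi)=t$.
\end{lemma}

\begin{proof}
For stable points the first claim follows from Lemmas \ref{lem:stable} and \ref{lem:floquet}. Let $\xi$ be a bulk point and $x=g(\xi)$. By the inverse function theorem there are solutions $\xi_\eta$ of \eqref{eq:variety} with $g(\xi_\eta)=x+i\eta$ and $\xi_\eta\to\xi$ as $\eta\downarrow0$. By Theorem \ref{thm:unique}, $\xi_\eta=\xi(x+i\eta)$. In particular $y(x+i\eta)$ stays bounded, so $0$ is not an eigenvalue of $A-x$.

A product of two numbers in the open lower half-plane is never in $[0,\infty)$. So $1+\zeta_f\notin(-\infty,0]$ by \eqref{eq:zeta}, and the logarithms in \eqref{eq:floquet} are continuous at $\xi$. Apply \eqref{eq:floquet} to $A-x$ at $i\eta$, take imaginary parts, and let $\eta\downarrow0$. This gives $N(x)=\ind(\xi)$.

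For the second claim, recall that the quotients of bounded holomorphic functions on the upper half-plane form a field. It contains all Cauchy transforms, and its nonzero elements have finite nonzero boundary values almost everywhere \cite[Chapter 2]{Dur}. The functions $y_u(z)$, $s_f(z)$ and $\det J(\xi(z))$ belong to this field. They are nonzero near $i\infty$, where $J\sim-z^2I$. So for almost every $t$ the limit $\xi=\xi(t+i0)$ exists, with all $y_u$, all $s_f$ and $\det J$ nonzero. It satisfies $g(\xi)=t$, $\im y\le0$ and $\im c\le0$.

If $\im y<0$, then $\xi$ is a bulk point. Otherwise some $y_u$ is real. By \eqref{eq:c}, $c_f$ is then real for every $f\in\sigma(u)$. Hence so is $\zeta_f$, and by \eqref{eq:zeta} so is $y_{\tau(f)}$. Since $\G$ is connected, $\xi$ is real. By the inverse function theorem, $y(t+i\eta)=y-i\eta V+O(\eta^2)$, where $JV=-1$. Therefore
\[
V_u=\lim_{\eta\downarrow0}\int\frac{d\mu_u(\lambda)}{|t+i\eta-\lambda|^2}>0,
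\]
and $\xi$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantile}]
By Lemma \ref{lem:bulk} and \eqref{eq:mono}, every stable or bulk point satisfies
\begin{equation}\label{eq:sandwich}
N(\gmax(\xi))\le\ind(\xi)\le N(\gmin(\xi)).
\end{equation}
Let $t_\theta=\inf\{t:N(t)\le\theta\}$. If $\ind(\xi)\le\theta$, then \eqref{eq:sandwich} gives $\gmax(\xi)\ge t_\theta$. Conversely, for almost every $t>t_\theta$, Lemma \ref{lem:bulk} provides a point with $\gmax=t$ and index $N(t)\le\theta$. This proves the formula.

If $R_k<L_k$, then \eqref{eq:sandwich} shows that $N=k$ on $(R_k,L_k)$, so there is a gap with label $k$. Conversely, let $(\beta,\beta')$ be such a gap. Then $N>k$ to the left of $\beta$ and $N<k$ to the right of $\beta'$. So \eqref{eq:sandwich} gives $R_k\ge\beta$ and $L_k\le\beta'$. Equality holds because $\xi(t)$ is stable of index $k$ for all but finitely many $t\in(\beta,\beta')$.
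\end{proof}

\section{Future Research}\label{sec:future}

\paragraph{Matrix Weights.} Lemma \ref{lem:pos} uses that the weights are scalars. We have not treated Lehner's operators with matrix coefficients, nor the general amalgamated free products of graphs of \cite{GVK}.

\begin{problem}
Find the analogue of Theorem \ref{thm:main} for these operators.
\end{problem}

\paragraph{Signs of the Wells.} For the gap at zero when $b=0$, the negative square roots form a perfect matching. We do not have such a description for the other gaps.

\begin{problem}
Given $\G$, determine which sign patterns of $(y,s)$ occur at stable points for some choice of the coefficients.
\end{problem}

\appendix
\section{Sharpness of the Statements}\label{app}

In the following examples all weights equal $1$.

\begin{example}[The index does not suffice]
Join vertices $1$ and $2$ by three edges, put a loop at $2$, and let $b=(10,0)$. Without the three edges the spectrum would be $[-2,2]\cup\{10\}$, with each part of mass $\frac12$. These edges contribute an operator of norm at most $3$. So $6$ lies in a gap with label $1$, and the right edge below $6$ is at least $-1$.

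For $R>0$ take $y=(1/(4R),-R)$, with $s=0$ on the three edges and $s=\sqrt{1+4R^2}$ on the loop. This point has index $1$, and
\[
g_1=10-2R,\qquad g_2=\frac{3-2\sqrt{1+4R^2}}{2R}\longrightarrow-2\quad(R\to\infty).
\]
Hence the infimum of $\gmax$ over all points of index $1$ lies strictly below that edge.
\end{example}

\begin{example}[Flat local minima]
Join vertices $1$ and $2$ by two edges, put a loop at $1$, and let $b=0$. As shown in \cite[Appendix A]{GVK}, $0\in\Spec(A)$. The spectrum is symmetric and has at most two bands, so it is an interval with $0$ in its interior.

Consider the open subset of $\Y$ on which $y<0$, the loop has $s>1$, and the two other edges have square roots of opposite signs. There $g_2=0$ and $g_1=(s-1)/y_1<0$. So $\gmax$ has a non-strict local minimum with value $0$, which is not an edge.
\end{example}

\begin{example}[The type condition]
Let $\G$ be a single vertex with two loops and $b=0$, so that $\Spec(A)=[-2\sqrt3,2\sqrt3]$. Take $\xi=\xi(10)$, and let $\xi'$ have $y'=1$ and $s'=-\sqrt5$ on both loops. Then $0<y<y'$, yet the interval $(g(\xi'),g(\xi))=(-1-2\sqrt5,10)$ contains the whole spectrum. So the condition on the square roots in Theorem \ref{thm:pair} cannot be dropped.
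\end{example}

\end{document}
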